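\documentclass[aps,pra,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_s}

\begin{document}

\title{Two-sided Beth-Uhlenbeck bounds on the third virial coefficient and Tan contact from the two-dimensional $SO(2,1)$ anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scale anomaly of the 2D Fermi gas with contact attraction is used to express the shift $\delta b_3$ of the third virial coefficient through the heat trace of one coupling-independent operator. From this expression we prove that, for every $x=\beta E_b$, $\delta b_3(x)$ lies between $1/4$ and $3$ times $\delta b_2(x)^2-\delta b_2(2x)$, where $\delta b_2$ is the Beth-Uhlenbeck function. The ratio tends to $1$ at weak coupling and to $3/2$ at strong coupling. The corresponding bounds hold for the Tan contact. In particular, both third-order coefficients are negative at all couplings.
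\end{abstract}

\maketitle

\section{Introduction}

At high temperature the thermodynamics of a quantum gas is fixed, order by order in the fugacity, by few-body problems \cite{Liu}. For 2D fermions with contact attraction, the resulting expansion of the Tan contact \cite{Tan} is also an expansion of the scale anomaly \cite{Hofmann}. The two-body order is known in closed form. With $E_b$ the dimer binding energy and $x=\beta E_b$, the Beth-Uhlenbeck (BU) formula \cite{Chafin} can be written as a Volterra function \cite{Portnoi},
\begin{equation}\label{BU}
\delta b_2=e^{x}-\int_0^\infty\frac{dt}{t}\,\frac{e^{-xt}}{\pi^2+\ln^2t}=\int_0^\infty\frac{x^s\,ds}{\Gamma(s+1)}\equiv\nu(x).
\end{equation}
Daza, Drut, Lin and Ord\'o\~nez \cite{Daza} derived the BU formula from the anomaly and proposed a scheme for the higher orders. At third order they evaluated only the Gaussian part, and found it insufficient.

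The full $\delta b_3$ has been computed numerically from trapped spectra \cite{LHD}, from diagrams \cite{Leyronas,NLP}, and by extrapolating a discretization of imaginary time \cite{Hou}. It was negative at every coupling studied. Formulas for $\delta b_3$ in terms of $\delta b_2$ exist for coarse discretizations \cite{Shill,Hou}, but they have no error bounds. Recent rigorous work bounds the ground-state energy for all particle numbers \cite{Goto}, which does not decide the sign of a virial coefficient. That sign is a quantitative matter, because an atom and a dimer repel in the $s$ wave and attract in the $p$ wave \cite{NPL}.

Here we show that the BU function controls the third order at every coupling. For all $x>0$ we prove
\begin{equation}\label{main}
\boxed{\ \frac14\le\frac{\delta b_3(x)}{\delta b_2(x)^2-\delta b_2(2x)}\le3\ }
\end{equation}
with a strictly negative denominator. The ratio tends to $1$ as $x\to0$ and to $3/2$ as $x\to\infty$. These statements remain true if numerator and denominator are differentiated any number of times with respect to $\ln x$, and one derivative gives the contact. To our knowledge, neither the sign of $\delta b_3$ nor a two-sided bound of this kind has been proved before.

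Section II derives an exact formula for $\delta b_3$ and evaluates it for an infinitely heavy impurity. Section III compares the equal-mass gas with that case and proves Eq.~\eqref{main}. Section IV discusses the scope of the result, and the appendices contain the estimates. Every decimal constant is the value of an elementary expression, rounded in the safe direction.

\section{Anomaly, Tan contact and an exact formula for $\delta b_3$}

\subsection{Structure of the three-body problem}

For a gas of area $A$ at fugacity $z$, we normalize the coefficients by\footnote{We set $\hbar$, $k_B$ and the mass of the $\uparrow$ fermions to one.}
\begin{equation}
\delta\Omega=-\frac{A}{\pi\beta^2}\sum_{n\ge2}z^n\delta b_n,\qquad
\langle I\rangle=-E_b\frac{\partial\,\delta\Omega}{\partial E_b}=\frac{A}{\pi\beta^2}\sum_{n\ge2}z^nc_n,\qquad c_n=x\frac{d\,\delta b_n}{dx}.
\end{equation}
The contact $\langle I\rangle$ gives the anomaly through $2P-2\mathcal E=2\langle I\rangle/A$ \cite{Hofmann,Daza}.

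We let the $\downarrow$ particle have any mass $M\ge1$ and put $\alpha=1/(1+M)\in[0,1/2]$. Let $Q_{jk}$ be the partition function of $j$ fermions $\uparrow$ and $k$ fermions $\downarrow$. Removing the center of mass from the connected three-body part defines a function $W_\alpha$:
\begin{equation}
\delta Q_{21}-Q_{10}\,\delta Q_{11}=\frac{(2+M)A}{2\pi\beta}\,W_\alpha(x),\qquad \delta b_3=3W_{1/2}.
\end{equation}
For $M=\infty$ the $\downarrow$ particle is fixed and the prefactor is absent.

Choose Jacobi momenta $\vec k$ for a pair and $\vec p$ for the spectator, scaled so that the free relative energy is $k^2+p^2$. All momentum integrals carry the measure $d^2p/\pi$. Exchanging the two identical fermions is an orthogonal map with $\vec p\to-\alpha\vec p-\sqrt{1-\alpha^2}\,\vec k$. On antisymmetric states the interaction is $-gT^\dagger T$, where $T$ is $\sqrt2$ times integration over $\vec k$, and $1/g=\int^\Lambda d^2k/[\pi(k^2+E_b)]$.

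Write $G_0=(H_0+\lambda)^{-1}$ and $\Phi=1/g-TG_0T^\dagger$. As $\Lambda\to\infty$ one obtains the standard zero-range resolvent \cite{DFT,Dimock}
\begin{gather}
(H+\lambda)^{-1}=G_0+G_0T^\dagger\Phi^{-1}TG_0,\qquad \Phi=\Phi_0+X_\lambda,\\
\Phi_0=\ln\frac{\lambda+p^2}{E_b},\qquad X_\lambda(\vec p,\vec q\,)=\frac1{(1-\alpha^2)\lambda+p^2+q^2+2\alpha\,\vec p\cdot\vec q}.
\end{gather}
Rescaling momenta by $\sqrt\lambda$ turns $\Phi$ into $L+D+X$, with $L=\ln(\lambda/E_b)$ and
\begin{equation}
D=\ln(1+u),\qquad X=\frac1{R+2\alpha\,\vec p\cdot\vec q},\qquad R=1-\alpha^2+u+v,\qquad u=p^2,\quad v=q^2.
\end{equation}
The coupling now appears only in $L$, an observation used for bound states by Henderson and Rajeev \cite{Henderson}.

Expanding $X=\int_0^\infty dt\,e^{-tR}e^{-2\alpha t\,\vec p\cdot\vec q}$ in even and odd powers of $\vec p\cdot\vec q$ gives $X=X_+-X_-$, where $X_\pm$ are positive operators. The kernel of $X_++X_-$ is positive and at most $2/(u+v)$, and its diagonal is at most $4/[3(1+u)]$. Hilbert's inequality and direct integration then give
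\begin{equation}\label{adm}
\|X_++X_-\|\le2\pi,\qquad \Tr\,(X_++X_-)e^{-tD}\le\frac4{3t}.
\end{equation}

\subsection{The anomaly at third order}

Since $TG_0^2T^\dagger=\partial_\lambda\Phi$, the interacting part of the resolvent trace is $\Tr\Phi^{-1}\partial_\lambda\Phi$. The term without $X_\lambda$ describes a pair and a free spectator, and is the disconnected term $Q_{10}\delta Q_{11}$. Subtracting it and expanding for $L>2\pi$, we have
\begin{equation}\label{ring}
\int_0^\infty d\beta\,e^{-\lambda\beta}W_\alpha=\sum_{k\ge1}\frac{(-1)^{k-1}}k\int\prod_{i=1}^k\frac{d^2p_i}\pi\;\partial_\lambda J_k,\qquad
J_k=\prod_{i=1}^k\frac{X_\lambda(\vec p_i,\vec p_{i+1})}{\Phi_0(p_i)},
\end{equation}
with $\vec p_{k+1}=\vec p_1$. The function $J_k$ is homogeneous of degree $-k$ in $\lambda$, $E_b$ and the squared momenta, so
\begin{equation}
\left(\lambda\partial_\lambda+E_b\partial_{E_b}\right)J_k=-\frac12\sum_i\nabla_i\cdot(\vec p_iJ_k).
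\end{equation}
The right side integrates to zero. For $k=1$ this holds because $p^2J_1=O(1/\ln p)$. For $k\ge2$ it holds because $J_k$ is positive and integrable, the operator $(L+D)^{-1}X$ being bounded and Hilbert-Schmidt.

We may therefore replace $\lambda\partial_\lambda$ by $-E_b\partial_{E_b}$ in Eq.~\eqref{ring}. This is the anomaly relation in the three-body sector. The derivative now acts only on $L$, and the series sums to
\begin{equation}
\frac1\lambda\Tr\left[\frac1{L+D+X}-\frac1{L+D}\right]=\int_0^\infty ds\,\frac{E_b^s}{\lambda^{s+1}}\,\zeta_\alpha(s),\qquad
\zeta_\alpha(s)=\Tr\left[e^{-s(D+X)}-e^{-sD}\right].
\end{equation}
Inverting the Laplace transform gives
\begin{equation}\label{exact}
W_\alpha(x)=\int_0^\infty\frac{x^s\,ds}{\Gamma(s+1)}\,\zeta_\alpha(s).
\end{equation}
This is Eq.~\eqref{BU} with a weight that does not depend on the coupling.

By Eq.~\eqref{adm} and Appendix~\ref{appA}, the term of order $k$ in the Dyson series of $\zeta_\alpha$ obeys
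\begin{equation}\label{dyson}
|\zeta_\alpha^{(k)}(s)|\le\frac{4\pi}3\,\frac{(2\pi s)^{k-1}}{(k-1)!}.
\end{equation}
This justifies the exchanges of sums and integrals above. It also shows that the expansion of $\delta b_3$ in the number of exchanges converges absolutely at every coupling.\footnote{A convergent expansion of this type for the semigroup of 2D bosons is given in Ref.~\cite{GQT}.}

\subsection{Calculation for an infinitely heavy impurity}\label{static}

For $\alpha=0$ the two fermions move independently around a fixed scatterer, a familiar solvable limit \cite{Alzetto,Zollner,Endo}. Their partition function is $\frac12[Q_1(\beta)^2-Q_1(2\beta)]$, with $\delta Q_1=\nu(x)$. Hence
\begin{equation}\label{W0}
W_0(x)=\tfrac12\left[\nu(x)^2-\nu(2x)\right].
\end{equation}
We also need the spectral resolution of $D+X$ in this limit. Here $X$ acts only on the $s$ wave, whose Hilbert space is $L^2(du)$, and its kernel is $C(u,v)=1/(1+u+v)$.

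Put $\omega=u+\frac12$ and $\omega'=v+\frac12$. Let $\mathcal N$ be the operator of the quadratic form $\int\omega^2|f|^2du$, restricted to functions with $\int f\,du=0$. Its resolvent is
\begin{equation}\label{krein}
(\mathcal N-\xi)^{-1}=(\omega^2-\xi)^{-1}-\frac{|g_\xi\rangle\langle g_{\bar\xi}|}{\Pi(\xi)},\qquad
g_\xi=\frac1{\omega^2-\xi},\qquad \Pi(\xi)=\int_{1/2}^\infty\frac{d\omega}{\omega^2-\xi}.
\end{equation}
We claim that
\begin{equation}\label{diag}
D+C=\ln\left(\tfrac12+\sqrt{\mathcal N}\right).
\end{equation}
To see this, use the representation
\[
\ln\left(\tfrac12+\sqrt\xi\right)=\text{const}+\frac2\pi\int_0^\infty da\,a\arctan(2a)\left[\frac1{1+a^2}-\frac1{\xi+a^2}\right],
\]
which can be checked by differentiation. The first term of Eq.~\eqref{krein} gives $\ln(\frac12+\omega)=D$. Since $\Pi(-a^2)=\arctan(2a)/a$, the second gives the kernel
\[
\frac2\pi\int_0^\infty\frac{a^2\,da}{(\omega^2+a^2)(\omega'^2+a^2)}=\frac1{\omega+\omega'}=C(u,v).
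\]

On the cut we have
\begin{equation}\label{theta}
\Pi(\omega^2+i0)=\frac{\pi e^{i\theta}}{2\omega\sin\theta},\qquad \theta(y)=\arctan\frac\pi{\ln(1/y)},\qquad y=\frac u{1+u}.
\end{equation}
The trace of the rank-one term in Eq.~\eqref{krein} is $-\partial_\xi\ln\Pi$, so the spectral shift is $\theta/\pi$ \cite{Simon}. Introduce the probability average
\[
\av f=s\int_0^\infty\frac{f\,du}{(1+u)^{s+1}}=s\int_0^1f\,(1-y)^{s-1}dy.
\]
Then
\begin{equation}\label{sigma}
\zeta_0(s)=-\sigma(s),\qquad \sigma(s)=\frac1\pi\av\theta>0.
\end{equation}

The function $\Pi$ has no zeros, and the threshold $1/4$ is not an eigenvalue because $g_{1/4}\notin L^2$. Thus $\mathcal N$ has no singular spectrum. For smooth, real, decaying $\phi$, Stone's formula applied to Eq.~\eqref{krein} gives
\begin{equation}\label{stone}
\langle\phi|e^{-s(D+C)}|\phi\rangle=\int_0^\infty\frac{du}{(1+u)^s}\,\frac{\sin^2\theta}{\pi^2}
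\left|2\omega\int_0^\infty dv\,\frac{\phi(v)-\phi(u)}{\omega'^2-\omega^2}\right|^2.
\end{equation}
Here we used that the expectation value of Eq.~\eqref{krein} is unchanged when a constant is subtracted from $\phi$.

\section{Bounds for $\delta b_3$ at all couplings}

\subsection{General framework}

Our aim is to prove
\begin{equation}\label{key}
-2\sigma(s)\le\zeta_\alpha(s)\le-\tfrac16\sigma(s),\qquad s>0,\quad 0\le\alpha\le\tfrac12.
\end{equation}
Call $V$ admissible if $V=V_+-V_-$ with bounded $V_\pm\ge0$ and $\Tr V_\pm e^{-tD}\le\text{const}/t$. For such $V$ put $F(V)=\Tr[e^{-s(D+V)}-e^{-sD}]$. Appendix~\ref{appA} establishes three inequalities. The first two are
\begin{equation}\label{mono}
F(V+V')\le F(V)\ \ \text{if }V'\ge0,\qquad F(V+V')\ge F(V)-s\Tr V'e^{-s(D+V)}.
\end{equation}
The third requires $V\ge-D/2$. For any $\eta\in[\frac12,1)$, and with $\gamma=1-\eta+\eta\tau$, it reads
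\begin{equation}\label{GT}
F(V)\le-s\Tr Ve^{-sD}+s^2\int_0^1d\tau\,\tau\,\Tr\left[e^{-s\gamma D}\,V\frac1{1+(\eta-\frac12)s(1-\tau)D}\,V\right].
\end{equation}

In angular momentum $\ell$, the kernel of $X$ on $L^2(du)$ is $(-1)^\ell Y_\ell$. With $B=2\alpha\sqrt{uv}$ and $r=B/(R+\sqrt{R^2-B^2})<1$,
\begin{equation}\label{Y}
Y_\ell(u,v)=\frac{r^{|\ell|}}{\sqrt{R^2-B^2}}=\sum_{j\ge0}\binom{2j+|\ell|}j\frac{(B/2)^{2j+|\ell|}}{R^{2j+|\ell|+1}}.
\end{equation}
Because $R^{-n-1}=\int_0^\infty t^ne^{-tR}dt/n!$, each term is a positive operator. Each term also increases with $\alpha$, both pointwise and as an operator. Upper bounds on these quantities are therefore needed only at $\alpha=1/2$.

Let $X'$ be the part of $X$ with $\ell\ne0$. Both $Y_0$ and $X'$ are admissible by Eq.~\eqref{adm}. They act on orthogonal subspaces invariant under $D$, so
\begin{equation}\label{split}
\zeta_\alpha=F(Y_0)+F(X').
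\end{equation}

\subsection{The $s$ wave}

At $\alpha=0$ we have $Y_0=C$, so $Z=Y_0-C$ is a positive operator. Equations~\eqref{sigma} and \eqref{mono} give
\begin{equation}\label{swave}
-\sigma-s\Tr Ze^{-s(D+C)}\le F(Y_0)\le-\sigma.
\end{equation}
The recoil of the impurity thus strengthens the $s$-wave repulsion. In Appendix~\ref{appB} we use Eq.~\eqref{stone} to bound the gain:
\begin{equation}\label{gain}
s\Tr Ze^{-s(D+C)}\le0.435\av{\sin^2\theta}\le\sigma.
\end{equation}

\subsection{Higher partial waves}

The remaining waves are attractive on balance, because
\begin{equation}\label{born}
-X'(\vec p,\vec p\,)=\frac{2r}{1+r}\,Y_0(u,u)\ge0.
\end{equation}
The second inequality of Eq.~\eqref{mono}, with $V=0$, then gives $F(X')\ge0$. To limit this attraction we first prove, in Appendix~\ref{appC}, the Hardy-type inequality
\begin{equation}\label{hardy}
X'\ge-\tfrac12D.
\end{equation}
Equation~\eqref{GT} now applies to $X'$, and its traces can be estimated by elementary integrals. The outcome, derived in Appendix~\ref{appD}, is
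\begin{equation}\label{higher}
0\le F(X')\le\tfrac56\,\sigma(s)\quad(s>0),\qquad F(X')\le\frac{4.2}s\ln\frac s5\quad(s\ge200).
\end{equation}
The higher waves therefore cancel at most five sixths of the static repulsion. Adding Eqs.~\eqref{swave} and \eqref{higher}, and using Eq.~\eqref{gain}, proves Eq.~\eqref{key}.

\subsection{Results for $\delta b_3$ and the contact}

Equations~\eqref{exact}, \eqref{W0} and \eqref{sigma} give, for every integer $j\ge0$,
\begin{equation}\label{ratio}
\frac{(x\partial_x)^j\,\delta b_3}{(x\partial_x)^j\left[\nu(x)^2-\nu(2x)\right]}
=\frac32\,\frac{\int(-\zeta_{1/2}/\sigma)\,d\mu}{\int d\mu},\qquad
d\mu=\frac{s^jx^s\sigma(s)}{\Gamma(s+1)}\,ds.
\end{equation}
The denominator on the left equals $-2\int d\mu<0$. By Eq.~\eqref{key} the ratio lies in $[1/4,3]$. The case $j=0$ is Eq.~\eqref{main}, and $j=1$ gives the contact:
\begin{equation}\label{contact}
-3\left[c_2(2x)-2\nu(x)c_2(x)\right]\le c_3(x)\le-\tfrac14\left[c_2(2x)-2\nu(x)c_2(x)\right]<0.
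\end{equation}
In the same way, $1/6\le W_\alpha/W_0\le2$ for every impurity mass $M\ge1$.

As $x\to0$, the normalized measure $d\mu$ concentrates at $s=0$. There $\sigma\to1/2$, and Eq.~\eqref{dyson} gives
\[
\zeta_\alpha(s)=-s\int_0^\infty\frac{(1+u)^{-s}\,du}{1-\alpha^2+2(1+\alpha)u}+O(s)\longrightarrow-\frac1{2(1+\alpha)}.
\]
Since $\zeta_{1/2}/\sigma$ is bounded, the ratio \eqref{ratio} tends to $1$.

As $x\to\infty$, the measure moves to large $s$. Splitting the average at $y=s^{-1/2}$ shows that $\av{\sin^2\theta}=O(1/\ln^2s)$, while $\sigma\ge1/(\ln s+3.73)$ by Eq.~\eqref{jensen} below. Equations~\eqref{swave}, \eqref{gain} and \eqref{higher} then give $-\zeta_\alpha/\sigma=1+O(1/\ln s)$, so the ratio tends to $3/2$. The integral in the first form of Eq.~\eqref{BU} is asymptotic to $1/\ln x$, and therefore
\begin{equation}
\delta b_3\sim-\frac{3e^x}{\ln x}\qquad(x\to\infty).
\end{equation}

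\section{Conclusions and comments}

The anomaly reduces $\delta b_3$ to the single function $\zeta_{1/2}(s)$. Comparing it with the static problem bounds $\delta b_3$ and $c_3$ on both sides by closed expressions in the BU function. These expressions have the correct order at every coupling. By contrast, the leading semiclassical relation $\delta b_3=-\delta b_2$ \cite{Shill} is too large in magnitude by a factor $\frac13\ln x$ at strong coupling. The signs show that the second-order truncation overestimates both the pressure and the anomaly at leading order in its error, whatever the coupling.

We do not claim that the constants $1/4$ and $3$ are optimal, and at any one coupling the numerical methods of Refs.~\cite{LHD,NLP,Hou} are more precise. Some restriction on the mass ratio is to be expected, since a $p$-wave trimer appears when the identical fermions are about $3.33$ times heavier than the third particle \cite{Pricoupenko}. Our proof covers the third order only. The numerical results of Ref.~\cite{Hou} indicate that $\delta b_4$ and $\delta b_5$ change sign, so a direct analogue of Eq.~\eqref{main} is not expected for them. The sectors with a single $\downarrow$ particle do have a static counterpart at every order, and it remains open whether they obey similar bounds.

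\appendix

\section{Derivation of Eqs.~\eqref{dyson}, \eqref{mono} and \eqref{GT}}\label{appA}

Write an admissible $V$ as $U^\dagger\sigma_3U$, where $U$ is the column $(V_+^{1/2},V_-^{1/2})$ and $\sigma_3=\mathrm{diag}(1,-1)$. Its Hilbert-Schmidt norm satisfies $\|Ue^{-tD}\|_2^2\le c/t$ for some $c$. The product $e^{-t_0D}Ve^{-t_1D}\cdots Ve^{-t_kD}$ then has trace norm at most $c\|U\|^{2k-2}/\sqrt{t_0t_k}$. Integrating over $t_0+\dots+t_k=s$ bounds the $k$th Dyson term by
\begin{equation}\label{A1}
\pi c\,\frac{(\|U\|^2s)^{k-1}}{(k-1)!}.
\end{equation}
With Eq.~\eqref{adm} this gives Eq.~\eqref{dyson}.

Next replace $D$ by $\lceil nD\rceil/n\ge D$, which has a complete set of eigenvectors, and compress $V$ to the first $N$ of them. This yields a matrix problem in which the conditions $V'\ge0$ and $V\ge-D/2$ still hold. Let $N\to\infty$ and then $n\to\infty$. In each Dyson term the two outer factors converge in Hilbert-Schmidt norm and the inner factors converge strongly. The bound \eqref{A1} is uniform, so $F$ converges.

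For matrices $F$ is decreasing and convex, and both properties pass to the limit. Termwise differentiation gives the derivative $-s\Tr V'e^{-s(D+V)}$ in the direction $V'$. This proves Eq.~\eqref{mono}.

For Eq.~\eqref{GT}, work with matrices and put $K=\eta D+V\ge(\eta-\frac12)D$. The Golden-Thompson inequality \cite{Simon} gives $\Tr e^{-s(D+V)}\le\Tr e^{-s(1-\eta)D}e^{-sK}$. Apply Duhamel's formula to $e^{-sK}$ once from each side, around $e^{-s\eta D}$. Cyclicity of the trace yields
\[
F(V)\le-s\Tr Ve^{-sD}+s^2\int_0^1d\tau\,\tau\,\Tr\left[e^{-s\gamma D}Ve^{-s(1-\tau)K}V\right].
\]
Now use $e^{-tK}\le(1+tK)^{-1}\le[1+t(\eta-\frac12)D]^{-1}$. The resulting second term can only increase when the compression and the rounding of $D$ are removed, and the first term converges. This proves Eq.~\eqref{GT}.

\section{Derivation of Eq.~\eqref{gain}}\label{appB}

It suffices to take $\alpha=1/2$. Since $Z\ge0$, we can write $Z(u,v)=\langle\phi_u,\phi_v\rangle$ with vectors $\phi_u$ in an auxiliary real Hilbert space. Summing Eq.~\eqref{stone} over components gives
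\begin{equation}\label{B1}
s\Tr Ze^{-s(D+C)}=\frac1{\pi^2}\av{\Xi\sin^2\theta},\qquad
\Xi=(1+u)\left\|2\omega\int_0^\infty dv\,\frac{\phi_v-\phi_u}{\omega'^2-\omega^2}\right\|^2.
\end{equation}

Differentiate $Z=(R^2-uv)^{-1/2}-C$ in $u$ and $v$, and set $v=u$. With $\epsilon=1/(4\omega)\le1/2$,
\[
\omega^3\|\partial_u\phi_u\|^2=\frac{\sqrt3}4(1-\epsilon^2)^{-5/2}-\frac{\sqrt3}{18}(1-\epsilon^2)^{-3/2}-\frac14.
\]
The right side is a series in $\epsilon^2$ with positive coefficients. It equals $7\sqrt3/36-1/4$ at $\epsilon=0$ and $53/108$ at $\epsilon=1/2$. By convexity it is at most $\kappa^2(1+19\epsilon^2)$, with $\kappa^2=0.087$.

The arithmetic-geometric mean inequality gives $2+10\epsilon^2\ge8.9\epsilon$ and $1+15\epsilon^3\ge4.6\epsilon$. Hence
\[
1+19\epsilon^2\le1+3\epsilon+6\epsilon^2+10\epsilon^3+15\epsilon^4\le(1-\epsilon)^{-3}.
\]
With $a=u+\frac14=\omega(1-\epsilon)$ and $a'=v+\frac14$, we obtain
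\[
\|\partial_u\phi_u\|\le\kappa a^{-3/2},\qquad \|\phi_v-\phi_u\|\le2\kappa\,|a^{-1/2}-a'^{-1/2}|.
\]

Insert this in Eq.~\eqref{B1}, use $|\omega'^2-\omega^2|\ge|a'^2-a^2|$, and substitute $a'=a\tau^2$. Put $t=(4a)^{-1/2}\le1$, so that $\omega/a=1+t^2$ and $(1+u)/a=1+3t^2\le(1+t)^2$. The result is
\[
\Xi\le16\kappa^2J(t)^2,\qquad J(t)=p(t)\int_t^\infty\frac{2\,d\tau}{p(\tau)},\qquad p(t)=(1+t)(1+t^2).
\]
The end values are $J(0)=\pi/2$ and $J(1)=\pi-2\ln2$. At a critical point $J=2p/p'$, and $J''$ has the sign of
\[
pp''-p'^2=1+4t-2t^2-4t^3-3t^4.
\]
For $t\le1/2$ this is positive, so the point is a minimum. For $1/2\le t\le1$ one has $2p/p'<3/2$. Therefore $J\le\pi-2\ln2$ on $[0,1]$, and $\Xi/\pi^2\le0.435$.

Finally, $\sin^2\theta\le0.725\,\theta$, the maximum of $\sin^2\theta/\theta$ being attained at $\tan\theta=2\theta$. Since $0.435\times0.725<1/\pi$, Eq.~\eqref{gain} follows.

\section{Derivation of Eq.~\eqref{hardy}}\label{appC}

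The even waves are positive operators. For odd $\ell$, the kernel $Y_\ell$ is positive and pointwise at most $Y_1$ at $\alpha=1/2$. We bound it by a Schur test, as is done for exchange terms in stability proofs \cite{Moser,Griesemer}.

With $R=\frac34+u+v$ and $\chi=uv/R^2\le1/4$,
\[
Y_1=\frac{\sqrt{uv}}{2R^2}\,\frac2{\sqrt{1-\chi}\,(1+\sqrt{1-\chi})}\le\frac{\sqrt{uv}}{2R^2}(1+\chi).
\]
The inequality holds because the second factor is convex, equals $1$ at $\chi=0$, and is below $5/4$ at $\chi=1/4$.

Take $h(v)=v^{-1/2}/(\frac34+v)$ and $t=u/(\frac34+u)$. In the term containing $\chi$ use $v/(\frac34+v)\le1$. Then
\[
\frac2{h(u)}\int_0^\infty Y_1(u,v)h(v)\,dv\le-\frac{\ln(1-t)}t-1+\frac{t^2}3.
\]
We have $D=-\ln(1-t)+\ln(1-t/4)$ and $-(1-t)\ln(1-t)/t\le1-t/2-t^2/6$. The right side above therefore exceeds $D$ by at most
\[
-\frac t2+\frac{t^2}6-\ln\left(1-\frac t4\right)\le t\left(\ln\frac43-\frac13\right)\le0.
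\]
The Schur test gives $Y_\ell\le D/2$ for every odd $\ell$, which is Eq.~\eqref{hardy}.

\section{Derivation of Eq.~\eqref{higher}}\label{appD}

By Eqs.~\eqref{Y} and \eqref{born}, both terms of Eq.~\eqref{GT} with $V=X'$ increase with $\alpha$. We set $\alpha=1/2$.

\emph{The first term.} It equals $\av b$, where
\[
b(y)=\frac4{\sqrt{(3+y)(3+9y)}}-\frac4{3+9y}=\frac43\left(\sqrt{P_1P_2}-\frac{P_1}3\right),\qquad P_1=\frac3{1+3y},\quad P_2=\frac1{3+y}.
\]
Since $P_i'=-P_i^2$ and $P_2\le P_1/3$ on $[0,1]$,
\[
\tfrac34b''=\tfrac14\sqrt{P_1P_2}\,(3P_1^2+2P_1P_2+3P_2^2)-\tfrac23P_1^3\le\left(\tfrac1{\sqrt3}-\tfrac23\right)P_1^3<0.
\]
Thus $b$ is concave. It follows that $b\le16y/9$ and $\av b\le16/[9(s+1)]$.

\emph{The second term.} Its trace is an integral over $u$ and $v$ with the weight
\[
\rho(u,v)=\sum_{\ell\ne0}Y_\ell^2=\frac R{(R^2-uv)^{3/2}}-\frac1{R^2-uv}.
\]
The first fraction is the angular average of $X(\vec p,\vec q\,)^2$, and the shift $\vec q\to\vec q-\vec p/2$ gives its integral as $4/[3(1+u)]$. For the second fraction, use $R^2-uv=(v+\frac34+\frac u2)^2+\frac34u(1+u)$. Then
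\begin{equation}\label{D1}
(1+u)\int_0^\infty\rho\,dv=\frac43\left(1-\frac{\arctan\sqrt{y/3}}{\sqrt{y/3}}\right)\le\frac{4y}{27}.
\end{equation}
Convexity in $\chi\le1/4$ also gives $\rho\le0.83\,uv/R^4$. Using $1/\ln(1+v)\le1/v+1/2$,
\begin{equation}\label{D2}
(1+u)\int_0^\infty\frac{\rho\,dv}{\ln(1+v)}\le0.83\,y\,\frac{(1+u)^2}{(\frac34+u)^2}\left[\frac1{3(\frac34+u)}+\frac1{12}\right]\le0.78\,y.
\end{equation}
The remaining integral over $u$ is
\begin{equation}\label{D3}
s^2\int_0^\infty\frac{y\,du}{(1+u)^{s\gamma+1}}=\frac s{\gamma(s\gamma+1)}\le\frac1{\gamma^2}\,\frac s{s+1}=\frac{\av{1-y}}{\gamma^2}.
\end{equation}

\emph{A lower bound on $\sigma$.} The angle $\theta$ is a convex, decreasing function of $\ln(1/y)$. The mean of $\ln(1/y)$ is $\psi(s+1)-\psi(1)$, where $\psi$ is the digamma function, and this is at most $\ln s+0.58$ for $s\ge200$. Jensen's inequality and $\arctan t\ge t/(1+t)$ give
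\begin{equation}\label{jensen}
\sigma(s)\ge\frac1\pi\arctan\frac\pi{\ln s+0.58}\ge\frac1{\ln s+3.73}\qquad(s\ge200).
\end{equation}

\emph{The range $s\ge200$.} Choose $\eta=3/4$, for which $\tau/\gamma^2\le4/3$. Equations~\eqref{D1}--\eqref{D3} yield
\[
F(X')\le\frac{16}{9s}+\frac43\int_0^1d\tau\,\min\left\{\frac4{27},\frac{3.12}{s(1-\tau)}\right\}
=\frac{16}{9s}+\frac{4.16}s\left(1+\ln\frac s{21.06}\right)\le\frac{4.2}s\ln\frac s5.
\]
The last expression, multiplied by $\ln s+3.73$, decreases for $s\ge200$ and is below $0.71$ at $s=200$. By Eq.~\eqref{jensen}, $F(X')\le\frac56\sigma$ in this range.

\emph{The range $s\le200$.} Choose $\eta=1/2$. Then $\frac4{27}\int_0^1\tau\,d\tau/\gamma^2=\frac{16}{27}(\ln2-\frac12)<0.115$, so
\[
F(X')\le\av{\tilde b},\qquad \tilde b(y)=b(y)+0.115\,(1-y).
\]
We must show that $f=5\theta/(6\pi)-\tilde b$ has a positive average.

The function $\theta$ is concave, because $\theta'=\pi/[y(\pi^2+\ln^2y)]$ decreases. The concave function $\tilde b$ lies below each of its tangents. On any interval it is therefore enough to compare $5\theta/(6\pi)$ with one tangent at the two ends. Table~\ref{tab} does this and shows that $f>0$ on $[0.01,1]$.

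\begin{table}[h]
\caption{Linear upper bounds on $\tilde b$. Lines are rounded up and $5\theta/(6\pi)$ is rounded down. The last row uses $\tilde b'(1/2)<0$.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
Interval & Tangent at & Upper bound & Bound at the ends & $5\theta/(6\pi)$ at the ends\\
\hline
$[0.01,\,0.05]$ & $0$ & $0.115+1.663y$ & $0.132,\ 0.199$ & $0.158,\ 0.214$\\
$[0.05,\,1/6]$ & $1/8$ & $0.170+0.608y$ & $0.201,\ 0.272$ & $0.214,\ 0.279$\\
$[1/6,\,1/2]$ & $1/4$ & $0.240+0.213y$ & $0.276,\ 0.347$ & $0.279,\ 0.359$\\
$[1/2,\,1]$ & $1/2$ & $0.305$ & $0.305,\ 0.305$ & $0.359,\ 0.416$\\
\hline
\end{tabular}
\end{table}

On $(0,0.01]$ we have $5\theta'/(6\pi)>2.6>\tilde b'$, and $f(0)<0$. Hence $f$ changes sign exactly once, from negative to positive, at some $y_*$. It follows that
\[
\int_0^1f(y)\left(\frac{1-y}{1-y_*}\right)^{s-1}dy
\]
is a decreasing function of $s$. It has the sign of $\av f$, so only $s=200$ needs checking. There $\av{\tilde b}\le0.115+16/1809<0.124$, while the first bound in Eq.~\eqref{jensen} gives $\frac56\sigma>0.130$. This completes the proof of Eq.~\eqref{higher}.

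\end{document}
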